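\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\oph}{\operatorname{OPH}}
\newcommand{\CR}{\operatorname{CR}}

\begin{document}

\title{A variational proof of the $C^r$-chain closing lemma\\
for partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $C^r$-chain closing lemma of Shi and Wang for partially hyperbolic diffeomorphisms that preserve an orientation of their 1-dimensional center bundle. The connecting orbit and the size of the perturbation are found together, by minimizing one function on a finite-dimensional manifold. The proof uses no invariant manifolds and no shadowing lemma. It also shows that the hypothesis of dynamical coherence can be dropped.
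\end{abstract}

\section{Introduction}

Closing and connecting lemmas turn approximate orbits of a system into true orbits of a nearby one, and much of what is known about generic dynamics rests on them. In the $C^1$-topology, Pugh~\cite{Pugh} closed non-wandering orbits, Hayashi~\cite{Hayashi} connected orbits that accumulate on a common point, and Bonatti and Crovisier~\cite{BC} connected the ends of pseudo orbits when all periodic orbits are hyperbolic.

Let us fix the terminology. Throughout, $M$ is a closed connected smooth Riemannian manifold and $r\in\mathbb{N}_{\geq1}\cup\{\infty\}$. For $f\in\diff^r(M)$, an \emph{$\varepsilon$-pseudo orbit} is a sequence $\{x_0,\dots,x_n\}$, $n\geq1$, with
$$d(f(x_{i-1}),x_i)<\varepsilon\qquad\text{for }1\leq i\leq n.$$
We write $x\dashv_f y$ if there are $\varepsilon$-pseudo orbits from $x$ to $y$ for all $\varepsilon>0$. We write $x\prec_f y$ if, given any neighborhoods of $x$ and of $y$, some positive iterate of the first meets the second. The \emph{chain recurrent set} is $\CR(f)=\{x: x\dashv_f x\}$, the \emph{non-wandering set} is $\Omega(f)=\{x:x\prec_f x\}$, and $\per(f)$ is the set of periodic points. A point is \emph{$C^r$-closable} if it is periodic for diffeomorphisms arbitrarily $C^r$-close to $f$.

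For $r\geq2$, local perturbations do not suffice in general~\cite{Gu}, and closing lemmas are known only in special classes, such as Hamiltonian surface diffeomorphisms~\cite{AI}. We are concerned with the following class. A diffeomorphism $f$ is \emph{partially hyperbolic} if there are a continuous $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and an integer $N\geq1$ such that, at every $z\in M$,
\begin{equation}\label{eq:ph}
\|Df^N|_{E^s_z}\|<\min\{1,m(Df^N|_{E^c_z})\},\qquad
\max\{1,\|Df^N|_{E^c_z}\|\}<m(Df^N|_{E^u_z}),
\end{equation}
where $m(T)=\inf_{\|v\|=1}\|Tv\|$. It is \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations.

\begin{notation}
$\oph^r_1(M)$ is the set of partially hyperbolic $f\in\diff^r(M)$ such that $E^c$ is 1-dimensional and orientable, and $Df$ preserves its orientation. For a $C^r$ vector field $X$ with flow $X_\tau$, we put $f_\tau=X_\tau\circ f$.
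\end{notation}

Gan and Shi~\cite{GS} proved that non-wandering points are $C^r$-closable whenever $\dim E^c=1$. For $f\in\oph^r_1(M)$ they used the family $f_\tau$, with $X$ transverse to $E^s\oplus E^u$. Shi and Wang~\cite[Theorem A]{SW} showed that the same family connects the ends of pseudo orbits, provided that $f$ is dynamically coherent. We give a simpler proof of their theorem, in which coherence plays no role.

\begin{theoremalph}\label{Thm:main}
Let $f\in\oph^r_1(M)$, and let $X$ be a $C^r$ vector field everywhere transverse to $E^s\oplus E^u$. If $x\dashv_f y$, then there are $\tau_k\in\mathbb{R}$, $p_k\in M$ and $n_k\geq1$ such that
$$\tau_k\to0,\qquad p_k\to x,\qquad (X_{\tau_k}\circ f)^{n_k}(p_k)\to y.$$
When $y=x$, they can be chosen with $(X_{\tau_k}\circ f)^{n_k}(p_k)=p_k$.

Consequently, $y$ is a positive iterate of $x$ for diffeomorphisms arbitrarily $C^r$-close to $f$. In particular, all points of $\CR(f)$ are $C^r$-closable.
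\end{theoremalph}

\begin{remark}
The assumption on orientation is needed for the first assertion. Let $B$ be an Anosov automorphism of $\mathbb{T}^2$, let $f(w,t)=(Bw,-t)$ on $\mathbb{T}^2\times\mathbb{R}/\mathbb{Z}$, and let $X=\partial/\partial t$. Then $x\dashv_f y$ for all $x,y$, but along an orbit of $f_\tau$ the last coordinate alternates between $t$ and $\tau-t$.
\end{remark}

The proof in~\cite{SW} first moves all the jumps of a pseudo orbit into center leaves by the center shadowing theorem~\cite{KT}, and rearranges them to point in one direction. It then lifts the dynamics to a tubular neighborhood of these leaves and continues the leaves as normally hyperbolic manifolds of $f_\tau$, using~\cite{HPS} and Lipschitz estimates from~\cite{GS}. Finally it measures the drift along the center through a leaf conjugacy. Our proof needs none of these steps. We minimize the size of the jumps, with a penalty for moving $\tau$ and the two endpoints, and show by a cone argument that a minimizer has no jumps. The only result of dynamics quoted for Theorem~\ref{Thm:main} is the existence of an adapted metric~\cite{Gourmelon}, which~\cite{SW} uses as well.

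Several ideas are borrowed. The family $f_\tau$, and the principle that pushes along an oriented center add up rather than cancel, come from~\cite{GS}; their use for pseudo orbits comes from~\cite{SW}. Solving an equation by minimizing its error plus a small multiple of a distance is a standard device of variational analysis~\cite{Ekeland,Ioffe}. Minimizing the jumps of a pseudo orbit is a known numerical method for shadowing, see~\cite{RJ}. The function $V$ of Section~\ref{Section:covectors} is a Lyapunov function in the spirit of Lewowicz~\cite{Lewowicz}.

\medskip

The set $\oph^r_1(M)$ is open in $\diff^r(M)$, because the splitting persists and varies continuously under $C^1$-small perturbations~\cite{HPS}. The usual Baire argument then gives the following.

\begin{corollaryalph}\label{Cor:generic}
Every $f$ in a dense $G_\delta$ subset of $\oph^r_1(M)$ has these properties.
\begin{enumerate}
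\item The relations $\dashv_f$ and $\prec_f$ coincide.
\item $\CR(f)=\Omega(f)=\overline{\per(f)}$.
\item If $f$ is chain transitive ($x\dashv_f y$ for all $x,y$), then it is transitive ($x\prec_f y$ for all $x,y$).
\end{enumerate}
\end{corollaryalph}

\begin{remark}
In~\cite[Corollary B]{SW} this is proved on the open subset of dynamically coherent and plaque expansive diffeomorphisms, and the question is raised for all partially hyperbolic diffeomorphisms with $\dim E^c=1$. Corollary~\ref{Cor:generic} answers it in the orientation preserving case. For $r=1$ the corollary is contained in~\cite{BC}, and Crovisier and Potrie~\cite{CP} recently obtained the third item on an open and dense set.
\end{remark}

\section{Covectors along pseudo orbits}\label{Section:covectors}

Fix $f$ and $X$ as in Theorem~\ref{Thm:main}. The argument runs as follows.
\begin{itemize}
\item In this section we follow a covector along a pseudo orbit. Its stable part grows and its unstable part decays, so these parts are controlled by the two ends of the orbit. Its center part has one and the same sign at all the times when it dominates, so it is controlled by the sum of the values on $X$.
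\item In Section~\ref{Section:proofs} we see that a minimizer with a non-zero jump would carry a sequence of covectors that escapes this control.
\end{itemize}

\subsection{Metric, orientation and cones}\label{Section:setting}

By~\cite{Gourmelon}, $M$ has a Riemannian metric for which~\eqref{eq:ph} holds with $N=1$. The inequalities are strict, so the metric can be taken smooth. Theorem~\ref{Thm:main} does not depend on the metric, and we use this one from now on. Let $\rho>0$ be its injectivity radius. If $d(a,b)<\rho$, we denote by $P\colon T_aM\to T_bM$ the parallel transport along the shortest geodesic. Near such a pair $(a,b)$ the function $d^2$ is smooth, and the first variation formula reads
\begin{equation}\label{eq:first-variation}
D\big(\tfrac12d^2\big)(\dot a,\dot b)=\langle w,\dot b-P\dot a\rangle,
\qquad\text{where } w=-\exp_b^{-1}(a),\quad \|w\|=d(a,b).
\end{equation}

Since $M$ is connected, we can orient $E^c$ so that the center component of $X$ is $\alpha e$, where $e$ is the positive unit vector field of $E^c$ and $\alpha>0$ everywhere. As $Df$ preserves the orientation, $Df(e(z))=\mu(z)\,e(f(z))$ with $\mu(z)>0$.

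For a covector $\xi\in T_z^*M$, put
$$s(\xi)=\|\xi|_{E^s_z}\|,\qquad c(\xi)=\xi(e(z)),\qquad u(\xi)=\|\xi|_{E^u_z}\|.$$
Only $c$ carries a sign. We define two continuous functions and two open cones on $T^*M$:
$$V=s-u,\qquad Q=\max\{s,c\}-\max\{u,-c\},\qquad K^{\pm}=\big\{\pm c>\max\{s,u\}\big\}.$$
Thus $Q\geq0$ exactly when the maximum of $s,c,-c,u$ is attained by $s$ or by $c$. Note that $Q>0$ on $K^+$ and $Q<0$ on $K^-$.

\subsection{The estimate on covectors}

Let $0\leq\delta<\rho$. A \emph{$\delta$-step} is a tuple $(\tau,z,z',\xi')$ with
$$|\tau|\leq\delta,\qquad d(f_\tau(z),z')\leq\delta,\qquad \xi'\in T^*_{z'}M.$$
With $P$ the parallel transport from $f_\tau(z)$ to $z'$, the step determines
$$\xi=\xi'\circ P\circ Df_\tau(z)\in T_z^*M
\qquad\text{and}\qquad
\omega=\xi'\big(PX(f_\tau(z))\big)\in\mathbb{R}.$$
We say that it goes \emph{from $\xi$ to $\xi'$} and has \emph{work} $\omega$.

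\begin{lemma}\label{Lem:step}
There are $\delta\in(0,\rho)$ and $A\geq1$ such that, for every $\delta$-step:
\begin{enumerate}
\item\label{Item:cone} if $Q(\xi)\geq0$, then $Q(\xi')\geq0$;
\item\label{Item:gain} if $\xi'\notin K^-$, then $\|\xi'\|\leq A^2\big(V(\xi')-V(\xi)\big)+A\,\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity it is enough to treat the space $S_\delta$ of $\delta$-steps with $\|\xi'\|=1$. This space is compact, and $\xi$ and $\omega$ are continuous on it.

Consider first a step in $S_0$, so that $\xi=\xi'\circ Df(z)$ and $\omega=\xi'(X(z'))$. Write $s,c,u$ for the values at $\xi$, write $s',c',u'$ for those at $\xi'$, and let $\mu=\mu(z)$. Since the metric is adapted,
\begin{equation}\label{eq:exact}
c=\mu c',\qquad s\leq\min\{1,\mu\}\,s',\qquad u\geq\max\{1,\mu\}\,u'.
\end{equation}
The first inequality is strict unless $s'=0$, and the second is strict unless $u'=0$.

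Suppose that $Q(\xi)\geq0$. The maximum of $s,c,-c,u$ is positive and equals $s$ or $c$. If it equals $s$, then
$$\mu s'>s\geq\max\{u,-c\}\geq\mu\max\{u',-c'\}.$$
If it equals $c$, then $c'>0$; moreover $c'>u'$, because either $u'=0$ or $\mu c'=c\geq u>\mu u'$. In both cases $Q(\xi')>0$.

Next let $\Delta=V(\xi')-V(\xi)=(s'-s)+(u-u')$. By~\eqref{eq:exact} we have $\Delta\geq0$, with equality only if $s'=u'=0$. In that event $\xi'\notin K^-$ forces $c'>0$, and so $\omega=\alpha(z')c'>0$. Hence the open subsets $\{A\Delta+\omega>1/A\}$ of $S_0$, which increase with $A\geq1$, cover the compact set $S_0\cap\{\xi'\notin K^-\}$. Fix a value of $A$ for which the open subset contains this compact set.

We have shown that the two closed sets of steps
$$\big\{Q(\xi)\geq0\geq Q(\xi')\big\}
\qquad\text{and}\qquad
\big\{\xi'\notin K^-,\ A\Delta+\omega\leq1/A\big\}$$
are disjoint from $S_0=\bigcap_{0<\delta<\rho}S_\delta$. By compactness they are disjoint from $S_\delta$ for some $\delta>0$. This gives both items.
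\end{proof}

\textbf{The constants $\delta$ and $A$ of Lemma~\ref{Lem:step} stay fixed for the rest of the paper.}

\begin{lemma}\label{Lem:sum}
Suppose that for each $1\leq i\leq n$ there is a $\delta$-step from $\xi_{i-1}$ to $\xi_i$ with work $\omega_i$. Then
$$\sum_{i=1}^n\|\xi_i\|\leq A^2\big(V(\xi_n)-V(\xi_0)\big)+A\,\Big|\sum_{i=1}^n\omega_i\Big|.$$
\end{lemma}

\begin{proof}
Changing the signs of all the $\xi_i$ and $\omega_i$ exchanges $K^+$ with $K^-$ and does not affect the statement. So we may assume that the first covector $\xi_j$ in $K^+\cup K^-$, if there is one, lies in $K^+$. By Item~\ref{Item:cone} of Lemma~\ref{Lem:step}, $Q(\xi_i)\geq0$ for all $i\geq j$. Therefore no $\xi_i$ lies in $K^-$, and we can sum Item~\ref{Item:gain} over the $n$ steps.
\end{proof}

\section{Proofs of the main results}\label{Section:proofs}

\subsection{Minimizing the jumps}

We prove a quantitative form of Theorem~\ref{Thm:main}. Put $L=6A^2$.

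\begin{proposition}\label{Prop:connect}
Let $\{x_0,\dots,x_n\}$ be an $\varepsilon$-pseudo orbit of $f$ with $2L\varepsilon\leq\delta$. Then there are $\tau\in\mathbb{R}$ and $p\in M$ such that
$$|\tau|+d(p,x_0)+d(f_\tau^n(p),x_n)\leq2L\varepsilon.$$
If $x_n=x_0$, then one can require in addition that $f_\tau^n(p)=p$.
\end{proposition}

\begin{proof}
Let $Z$ be the manifold of all $(\tau,z_0,\dots,z_n)\in\mathbb{R}\times M^{n+1}$, with the constraint $z_n=z_0$ imposed when $x_n=x_0$. On $Z$ define
$$d_i=d(f_\tau(z_{i-1}),z_i),\qquad J=\Big(\sum_{i=1}^nd_i^{\,2n}\Big)^{1/(2n)},$$
$$F=L\,J+|\tau|+d(z_0,x_0)+d(z_n,x_n).$$
The function $J$ is a differentiable substitute for the largest jump: since $n^{1/(2n)}\leq2$, we have $\max_id_i\leq J\leq2\max_id_i$.

As $F$ is continuous, $F\geq|\tau|$ and $M$ is compact, $F$ attains its minimum at some point $(\tau,z_0,\dots,z_n)$. At this point
\begin{equation}\label{eq:min}
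F\leq F(0,x_0,\dots,x_n)\leq2L\varepsilon\leq\delta.
\end{equation}
If $J=0$ there, then $z_i=f_\tau^i(z_0)$ for all $i$, and $p=z_0$ is the required point. We assume that $J>0$ and derive a contradiction.

\paragraph{The derivative of $J$}
By~\eqref{eq:min}, $|\tau|\leq\delta$ and $d_i\leq\delta<\rho$ for all $i$. So $J$ is $C^1$ near the minimizer. Put
$$w_i=-\exp_{z_i}^{-1}\big(f_\tau(z_{i-1})\big),\qquad
\xi_i=J^{1-2n}d_i^{\,2n-2}\langle w_i,\cdot\,\rangle\in T^*_{z_i}M\qquad(1\leq i\leq n).$$
Then
\begin{equation}\label{eq:mass}
\sum_{i=1}^n\|\xi_i\|=\sum_{i=1}^n(d_i/J)^{2n-1}\geq\sum_{i=1}^n(d_i/J)^{2n}=1.
\end{equation}
Each $(\tau,z_{i-1},z_i,\xi_i)$ is a $\delta$-step. Say that it goes from $\zeta_{i-1}\in T^*_{z_{i-1}}M$ to $\xi_i$ and has work $\omega_i$. Along a tangent vector $v=(\dot\tau,\dot z_0,\dots,\dot z_n)$ of $Z$, the point $f_\tau(z_{i-1})$ has velocity $Df_\tau(z_{i-1})\dot z_{i-1}+\dot\tau X(f_\tau(z_{i-1}))$. Hence~\eqref{eq:first-variation} gives
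\begin{equation}\label{eq:DJ}
DJ(v)=\sum_{i=1}^n\big(\xi_i(\dot z_i)-\zeta_{i-1}(\dot z_{i-1})-\dot\tau\,\omega_i\big).
\end{equation}

\paragraph{The consequences of minimality}
The curve $t\mapsto\big(\tau+t\dot\tau,(\exp_{z_i}(t\dot z_i))_i\big)$ lies in $Z$. Along it, $F-LJ$ changes by at most $|t|\,(|\dot\tau|+\|\dot z_0\|+\|\dot z_n\|)$, by the triangle inequality. Since $F$ is minimal at $t=0$,
\begin{equation}\label{eq:critical}
L\,|DJ(v)|\leq|\dot\tau|+\|\dot z_0\|+\|\dot z_n\|.
\end{equation}
We compare~\eqref{eq:DJ} with~\eqref{eq:critical} for three kinds of $v$.
\begin{itemize}
\item Moving only $z_i$, where $0<i<n$, gives $\zeta_i=\xi_i$. So, with $\xi_0:=\zeta_0$, the sequence $\xi_0,\dots,\xi_n$ satisfies the hypothesis of Lemma~\ref{Lem:sum}.
\item Moving only $\tau$ gives $\big|\sum_i\omega_i\big|\leq1/L$.
\item If $x_n\neq x_0$, moving $z_0$ and $z_n$ separately gives $\|\xi_0\|,\|\xi_n\|\leq1/L$. If $x_n=x_0$, moving the point $z_0=z_n$ gives $\|\xi_n-\xi_0\|\leq2/L$. On each fiber, $V$ is $2$-Lipschitz and vanishes at $0$. So in both cases $|V(\xi_n)-V(\xi_0)|\leq4/L$.
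\end{itemize}
Now~\eqref{eq:mass} and Lemma~\ref{Lem:sum} yield
$$1\leq\sum_{i=1}^n\|\xi_i\|\leq\frac{4A^2+A}{L}\leq\frac56,$$
which is the desired contradiction.
\end{proof}

\begin{remark}
The intermediate points $x_1,\dots,x_{n-1}$ serve only to give the bound~\eqref{eq:min}. We never need the new orbit to stay near them, or near center leaves through them. This is why no foliation appears.
\end{remark}

\subsection{Proof of Theorem~\ref{Thm:main}}

\begin{proof}
Let $x\dashv_f y$. For each integer $k\geq2L/\delta$, apply Proposition~\ref{Prop:connect} to a $(1/k)$-pseudo orbit $\{x_0,\dots,x_{n_k}\}$ from $x$ to $y$. We obtain $\tau_k$, $p_k$ and $q_k=f_{\tau_k}^{n_k}(p_k)$ with
$$|\tau_k|+d(p_k,x)+d(q_k,y)\leq 2L/k,$$
and with $q_k=p_k$ if $y=x$. These are the required sequences.

For the last assertion, choose diffeomorphisms $h_k$ that tend to $\id$ in the $C^\infty$-topology and satisfy $h_k(p_k)=x$ and $h_k(q_k)=y$ for large $k$. Small translations in disjoint charts around $x$ and $y$, cut off by fixed bump functions, will do; one chart is used if $y=x$. Then $g_k=h_k\circ f_{\tau_k}\circ h_k^{-1}$ tends to $f$ in the $C^r$-topology, and $g_k^{n_k}(x)=y$.
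\end{proof}

\subsection{Proof of Corollary~\ref{Cor:generic}}

The argument is the classical one, compare~\cite{BC,SW}. Theorem~\ref{Thm:main} applies to every $f\in\oph^r_1(M)$, since a smooth vector field $C^0$-close to $e$ is transverse to $E^s\oplus E^u$.

\begin{proof}
Let $\{O_i\}$ be a countable basis of open sets of $M$. Let $\mathcal{H}_{i,j}$ be the set of $g\in\oph^r_1(M)$ with $g^n(O_i)\cap O_j\neq\emptyset$ for some $n\geq1$. Let $\mathcal{P}_i$ be the set of $g\in\oph^r_1(M)$ with a hyperbolic periodic point in $O_i$. These sets are open, so the complement $\mathcal{R}$ of the union of their boundaries is a dense $G_\delta$ subset of $\oph^r_1(M)$. If $f\in\mathcal{R}$ lies in the closure of one of these sets, then it lies in the set itself.

Let $f\in\mathcal{R}$ and $x\dashv_f y$. Whenever $x\in O_i$ and $y\in O_j$, Theorem~\ref{Thm:main} gives $f\in\overline{\mathcal{H}_{i,j}}$, hence $f\in\mathcal{H}_{i,j}$. So $x\prec_f y$. The converse holds for every diffeomorphism, by continuity. This proves the first item, and the third follows from it.

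Now let $x\in\CR(f)\cap O_i$. By Theorem~\ref{Thm:main}, $x$ is periodic for some $g$ arbitrarily $C^r$-close to $f$. We can make $x$ hyperbolic by composing $g$ with a diffeomorphism $C^\infty$-close to $\id$ that is supported near $x$, fixes $x$, and has derivative $(1+t)\id$ there for a small $t>0$. So $f\in\overline{\mathcal{P}_i}$, hence $f\in\mathcal{P}_i$. Thus $\CR(f)\subset\overline{\per(f)}$. The inclusions $\overline{\per(f)}\subset\Omega(f)\subset\CR(f)$ always hold, and the second item follows.
\end{proof}

\end{document}
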